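\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\veps}{\varepsilon}
\newcommand{\nd}[1]{\langle #1\rangle}
\DeclareMathOperator{\imag}{Im}
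\DeclareMathOperator*{\res}{Res}

\begin{document}

\title[Strong Szeg\H{o} and Baxter theorems]{Strong Szeg\H{o} and Baxter Theorems for Finite Gap Jacobi Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong Szeg\H{o} theorem for Jacobi operators on an arbitrary finite union of intervals. The logarithm of the spectral density, with its edge singularities removed, belongs to $H^{1/2}$, and the rest of the measure consists of finitely many eigenvalues, if and only if the perturbation from the isospectral torus and the tails of $g+2$ trace series are square summable with weight $n$. Here $g$ is the number of gaps.

We also prove Baxter theorems in weighted $\ell^p$ spaces, and we characterize the spectral measures of the operators whose distance to the torus has a finite first moment or decays at a prescribed power or subexponential rate.
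\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $\calJ=(a_n,b_n)_{n=1}^\infty$, with $a_n>0$ and $b_n\in\bbR$, be a bounded Jacobi operator on the half line,
$$
(\calJ u)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad u_0=0,
$$
and let $\mu$ be its spectral measure for the vector $\delta_1$. Fix a finite gap set
$$
\fre=\bigcup_{j=1}^{g+1}[\alpha_j,\beta_j],\qquad \alpha_j<\beta_j<\alpha_{j+1}.
$$
Let $\rho_\fre$ be its equilibrium measure and $\omega_j=\rho_\fre([\alpha_j,\beta_j])$. The isospectral torus $\calT_\fre$ consists of the two-sided Jacobi operators that have spectrum $\fre$ and are reflectionless on it. They are periodic if all $\omega_j$ are rational, and quasi-periodic otherwise. We identify them with their restrictions to the half line when convenient.

The basic problem of the subject is to determine exactly what a given rate of approach of $\calJ$ to $\calT_\fre$ means for $\mu$. The answer is known at the two ends of the scale. Square summable approach is described by the Killip--Simon theorem \cite{KS}, extended to periodic operators in \cite{DKS} and to all $\fre$ in \cite{Yud}. Exponential and finite range perturbations of periodic operators are described in \cite{K1}, and finite range perturbations for all $\fre$ in \cite{K2}.

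On the unit circle, the range in between is governed by the strong Szeg\H{o} theorem \cite{GI} and by Baxter's theorem \cite{Bax}. For a single interval their analogues are due to Ryckman \cite{R1,R2} and Geronimo--Nevai \cite{GN}. Kozhan \cite[Sect.~1.1]{K1} pointed out that these three results had no periodic counterparts. We prove all three for every finite gap set.

\subsection{Results overview}
For two Jacobi operators put $\Delta_n(\calJ,\calJ')=|a_n-a_n'|+|b_n-b_n'|$. Given $\calJ^\circ\in\calT_\fre$, let $\Delta_n=\Delta_n(\calJ,\calJ^\circ)$ and
\begin{equation}\label{tails}
\tau_n^{(0)}=\sum_{k\ge n}\log\frac{a_k}{a_k^\circ},\qquad
\tau_n^{(j)}=\sum_{k\ge n}\big(\calJ^j-(\calJ^\circ)^j\big)_{kk}\quad(1\le j\le g+1).
\end{equation}
Conditional convergence is allowed. When all $g+2$ series converge, we set
\begin{equation}\label{eps}
\veps_n=\Delta_n+\sum_{j=0}^{g+1}|\tau_n^{(j)}|.
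\end{equation}

Theorem~\ref{thmSz} is the strong Szeg\H{o} theorem. It says that $\sum n\veps_n^2<\infty$ for some $\calJ^\circ$ if and only if $\mu$ consists of finitely many masses off $\fre$ and a density $e^{\varphi}$ with $\varphi\in H^{1/2}$, up to a factor with exponent $\pm\frac12$ at each band edge.

Theorem~\ref{thmBax} is the Baxter theorem. It says that $\veps$ lies in a weighted $\ell^p$ space exactly when the Fourier coefficients of $\varphi$ do. The Fourier series are taken band by band in the harmonic measure coordinate, and the frequency $l$ on the $j$-th band corresponds to the site $l/(2\omega_j)$.

Theorem~\ref{thmGN} is the Geronimo--Nevai theorem. It needs neither a reference operator nor trace series. It is stated in terms of the distance of \cite{DKS},
\begin{equation}\label{dn}
d_n=\min_{\calJ'\in\calT_\fre}\sum_{k\ge0}e^{-k}\Delta_{n+k}(\calJ,\calJ'),
\end{equation}
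and it characterizes, for example, the conditions $\sum nd_n<\infty$ and $d_n=O(n^{-s})$, $s>2$.

We make no arithmetic assumption on the $\omega_j$. In particular, periodic operators with closed gaps are included.

Ryckman's proofs pass to the unit circle through the Szeg\H{o} mapping, and the periodic results of \cite{DKS,K1} use the discriminant. Neither tool is available for general $\fre$. Instead we show that the kernel of the Marchenko equation over $\calJ^\circ$ has an exact Hankel structure: each entry is a bounded linear combination of boundedly many entries from the first $g+2$ diagonals (Lemma~\ref{lemProd}). Up to quadratic errors, these diagonals have the same size as $\veps$. They also have the same size as the Fourier coefficients of the scattering function. The conditionally convergent perturbations are then reached by an a priori estimate for finite range ones.

Section~\ref{sPrelim} collects background material and Section~\ref{sSpec} states the theorems. Sections~\ref{sHankel} and~\ref{sJost} treat Hankel matrices and Jost solutions. The three theorems are proved in Sections~\ref{sSz}, \ref{sBax} and~\ref{sGN}.

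\subsection{Historical discussion}
Widom \cite{Wid}, Peherstorfer--Yuditskii \cite{PY} and Christiansen--Simon--Zinchenko \cite{CSZ2} showed that the Szeg\H{o} and Blaschke conditions imply $\Delta_n\to0$ for a suitable $\calJ^\circ$. These results give no rate. Frank--Simon \cite{FS} proved that $\Delta\in\ell^1$ implies the Szeg\H{o} condition. Conditionally convergent series, infinitely many for general $\fre$, appear as sufficient conditions for Szeg\H{o} asymptotics in \cite{CSZ3}. Trogdon \cite{Tro} obtained error bounds for finitely smooth weights on several intervals, and reported numerical evidence that these bounds are not optimal.

The Marchenko equation \cite{Mar} over a finite gap background was developed by Volberg--Yuditskii \cite{VY}, using the Hardy spaces of \cite{SY}, and by Egorova--Michor--Teschl \cite{EMT}. The latter paper characterizes the scattering data of two-sided first moment perturbations of a fixed background, by conditions that include estimates on the Marchenko kernel. On the unit circle, Hankel and transformation operators were applied to the strong Szeg\H{o} theorem in \cite{GKPY}. We take this general framework from these works. Step~4 in Section~\ref{ssDirect} uses an argument of Peller--Khrushchev \cite{PK}, and the nonvanishing argument in Lemma~\ref{lemAlg} adapts the classical treatment of the threshold in \cite{Mar}.

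To our knowledge, our three theorems are new for every $\fre$ with at least one gap. We do not treat sets with infinitely many gaps.

\section{Preliminaries}\label{sPrelim}

\subsection{The Riemann surface}
Let $r(z)=\prod_j(z-\alpha_j)(z-\beta_j)$ and let $\calS$ be the Riemann surface of $\sqrt r$. Its first sheet is $\Omega=(\bbC\cup\{\infty\})\setminus\fre$, where $\sqrt r\sim z^{g+1}$. The points at infinity on the two sheets are $\infty_+\in\Omega$ and $\infty_-$. We write $f^\sharp$ for the composition of $f$ with the exchange of sheets.

The boundary $\Gamma$ of $\Omega$ consists of circles $\Gamma_j$, oriented counterclockwise around the bands. If $f(\bar z)=\overline{f(z)}$, we call $f$ real; then $f^\sharp=\bar f$ on $\Gamma$. We parametrize $\Gamma_j$ by
\begin{equation}\label{theta}
\theta(x\mp i0)=\pm\pi\rho_\fre([x,\beta_j])/\omega_j\in\bbR/2\pi\bbZ .
\end{equation}
This extends to a conformal coordinate near $\Gamma_j$, in which $\sharp$ is $\theta\mapsto-\theta$. The Green function $\frg$ of $\Omega$ with pole at infinity, extended to $\calS$ by $\frg^\sharp=-\frg$, equals $\omega_j\imag\theta$ there. The functions $x'(\theta)/\sin\theta$ and $\sqrt r/\sin\theta$ are analytic and zero-free near $\Gamma_j$. For a function $f$ on $\Gamma$ or on $\fre$, we denote its restriction to $\Gamma_j$ by $f_j$, and the Fourier coefficients in $\theta$ by $\hat f_j(l)$. We put $\zeta=e^{i\theta}$.

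A function is \emph{in $H^q$ at $\Gamma$}, or \emph{Smirnov at $\Gamma$}, if it lies in that class on an annulus $0<\imag\theta<\eta$ along each $\Gamma_j$. It is \emph{outer at $\Gamma$} if it and its reciprocal are Smirnov at $\Gamma$. We use the following standard facts.
\begin{itemize}
\item A Smirnov function with boundary values in $L^q$ is in $H^q$, and Cauchy's theorem holds for $H^1$.
\item A nonzero function meromorphic near $\Gamma$ is outer at $\Gamma$. The Cauchy transform of a finite measure carried by $\fre$ and finitely many other points is Smirnov at $\Gamma$.
\item A function outer at $\Gamma$ equals $O(\zeta)A$ near $\Gamma_j$, where $O$ is outer in the unit disk and $A$ is analytic near $\Gamma_j$ and unimodular on it. This follows from the reflection principle.
\end{itemize}

\subsection{Sequences and matrices}
The letters $C$ and $\eta$ denote positive constants, and $L$ denotes a positive integer depending only on $\fre$. They may change from line to line. For a sequence $x$ put
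$$
[x]_n=\sum_{|k-n|\le L}|x_k|,\qquad (\Lambda x)_n=\sum_{k\ge n}|x_k|^2 .
$$
We write $x\prec y$ if
$$
|x_n|\le C\Big(e^{-\eta n}+\sum_{k\ge1}e^{-\eta|n-k|}|y_k|\Big)\quad\text{for all large }n,
$$
and $x\approx y$ if $x\prec y\prec x$. The relation $\prec$ is transitive, and $x\prec y$ implies $\Lambda x\prec\Lambda y$.

For a matrix $A$, let $A_n$ be its restriction to the indices $\ge n$, let $\|A\|_2$ be its Hilbert--Schmidt norm, and let
$$
\nd{A}_n=\max_{0\le i\le g+1}|A(n,n+i)| .
$$

\subsection{The isospectral torus}
The facts in this paragraph can be found in \cite[Ch.~8--9]{Tes} and \cite{CSZ1}. The set $\calT_\fre$ is a shift invariant $g$-dimensional torus of almost periodic operators, on which $a_n$, $1/a_n$ and $b_n$ are uniformly bounded. Fix $\calJ^\circ\in\calT_\fre$. Let $(\psi_n(z))_{n\in\bbZ}$ be the solution of $\calJ^\circ\psi=z\psi$ that decays at $+\infty$ for $z\in\Omega$, normalized by $\psi_0=1$. Each $\psi_n$ is real and meromorphic on $\calS$. The quotient $\psi_{n+1}/\psi_n$ behaves like $a_n^\circ/z$ at $\infty_+$ and like $z/a_n^\circ$ at $\infty_-$. There are monic polynomials $P_n$ of degree $g$, with one zero in each closed gap, and $Q_n$ of degree $g+1$, such that the functions $\Phi_{nm}=P_0\psi_n\psi_m^\sharp$ have poles only at $\infty_\pm$ and
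\begin{equation}\label{PQ}
\Phi_{nn}=P_n,\qquad 2a_n^\circ\Phi_{n,n+1}=Q_n+\sqrt r,\qquad Q_n^2-4(a_n^\circ)^2P_nP_{n+1}=r .
\end{equation}
For $n\ge m$ and $z\in\Omega$, the $(n,m)$ entry of the two-sided resolvent $(\calJ^\circ-z)^{-1}$ is $-\Phi_{nm}/\sqrt r$. The poles of $\psi_1$ in $\Omega$ are the eigenvalues of the half line operator $\calJ^\circ$, whose spectral density is
$$
w^\circ=\frac{\sqrt{|r|}}{2\pi(a_0^\circ)^2|P_0|}.
$$

On $\Gamma$ we have $|\Phi_{nm}|^2=|P_nP_m|\le C$. Moreover $\Phi_{nm}=O(z^{g\pm(m-n)})$ at $\infty_\pm$. The maximum principle on each sheet therefore gives
\begin{equation}\label{PhiBound}
|\Phi_{nm}|\le Ce^{(m-n)\frg+g|\frg|}\quad\text{on }\calS .
\end{equation}
Introduce on $\Gamma$ the positive, $\sharp$-invariant measure
$$
d\sigma=\frac{P_0\,dz}{2\pi i\sqrt r}=|\chi|^2d\theta .
$$
On each $\Gamma_j$ we choose $\chi$ to be a positive even analytic function of $\theta$, multiplied by $1-\zeta$ if $P_0(\beta_j)=0$ and by $1+\zeta$ if $P_0(\alpha_j)=0$. Then $\chi^\sharp/\chi$ and $\chi\chi^\sharp/P_0$ are analytic and zero-free near $\Gamma$.

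Let $\calH_n$, $n\ge0$, be the space of meromorphic functions $f$ on $\Omega$ such that $f=O(z^{-n})$ at infinity, $\chi f$ is in $H^2$ at $\Gamma$, and the poles of $f$ are simple and lie among those of $\psi_1$.

\begin{lemma}\label{lemBasis}
\begin{itemize}
\item[(a)] $(\psi_n)_{n\in\bbZ}$ is an orthonormal basis of $L^2(\sigma)$.
\item[(b)] $\chi\psi_n$ is analytic in a fixed strip $|\imag\theta|\le\eta$, where $|\chi\psi_n|\le Ce^{-n\omega_j\imag\theta}$.
\item[(c)] $\calH_n$ is the closed span of $\psi_m$, $m\ge n$. Convergence in $\calH_n$ implies locally uniform convergence in $\Omega$ away from the poles of $\psi_1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $n\ge m$, the residue at $\infty_+$ gives $(\psi_n,\psi_m)=\frac1{2\pi i}\oint_\Gamma\Phi_{nm}\,dz/\sqrt r=\delta_{nm}$. The closed span is invariant under multiplication by $x$ and contains $1$ and $\psi_1$. Since $\psi_1\ne\psi_1^\sharp$ a.e., it is all of $L^2(\sigma)$.

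By \eqref{PQ}, $\psi_1$ has at most a simple pole at a branch point where $P_0$ vanishes. Each $\psi_n$ is a polynomial combination of $1$ and $\psi_1$. So $\chi\psi_n$ is analytic near $\Gamma$, and (b) follows from \eqref{PhiBound} on the boundary of the strip and the maximum principle.

By Weierstrass's theorem, $\calH_n$ is the usual Hardy space of $\Omega$ multiplied by a function meromorphic near $\overline\Omega$. This shows that $\calH_n$ is closed and gives the convergence statement. Clearly $\psi_m\in\calH_n$ for $m\ge n$. The function $\Phi_{0m}$ vanishes at the poles of $\psi_1$ in $\Omega$, because $\psi_1\Phi_{0m}=\Phi_{1m}$. Hence Cauchy's theorem gives $(f,\psi_m)=0$ for $f\in\calH_n$ and $m<n$.
\end{proof}

The next result is a consequence of the Jost isomorphism theorem: $u_0$ is the quotient of the Jost functions of $\calJ$ and of the element of $\calT_\fre$ with the same character.

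\begin{lemma}[{\cite{PY,CSZ1,CSZ2}, \cite[Sect.~9.12]{Rice}}]\label{lemIso}
Suppose $\mu$ is the sum of $w\,1_\fre\,dx$ and finitely many masses off $\fre$, and $\log w\in L^1(\rho_\fre)$. Then there are $\calJ^\circ\in\calT_\fre$ and a real single-valued meromorphic function $u_0$ on $\Omega$, outer at $\Gamma$, such that $u_0(\infty)>0$ and $|u_0|^2=w^\circ/w$ on $\Gamma$. The divisor of $u_0$ is the set of eigenvalues of $\calJ$ minus the set of eigenvalues of the half line operator $\calJ^\circ$.
\end{lemma}

\section{Spectral measures}\label{sSpec}

All three theorems concern measures of the form
\begin{equation}\label{meas}
d\mu(x)=\prod_{j=1}^{g+1}|x-\alpha_j|^{\gamma_j}|x-\beta_j|^{\gamma_j'}\,e^{\varphi(x)}1_{x\in\fre}\,dx+\sum_{i=1}^Nw_i\delta_{\lambda_i},
\end{equation}
where $\gamma_j,\gamma_j'\in\{-\frac12,\frac12\}$, $\varphi\in L^1(\rho_\fre)$ is real, $N<\infty$, and $\lambda_i\in\bbR\setminus\fre$. The Fourier coefficients $\hat\varphi_j(l)$ refer to the coordinate \eqref{theta}.

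\begin{theorem}\label{thmSz}
The following are equivalent:
\begin{itemize}
\item[$(P_{1/2})$] For some $\calJ^\circ\in\calT_\fre$ the series \eqref{tails} converge and $\sum_n n\veps_n^2<\infty$.
\item[$(S_{1/2})$] $\mu$ is of the form \eqref{meas}, and $\sum_{l\ge1}l\,|\hat\varphi_j(l)|^2<\infty$ for every $j$.
\end{itemize}
\end{theorem}

\begin{remarks}
1. The operator $\calJ^\circ$ is unique, since an almost periodic sequence that tends to zero vanishes. For $g=0$ the theorem is that of \cite{R1}.

2. The locations and weights of the eigenvalues are unrestricted. This differs from the exponential case \cite{K1}.

3. The weight $n$ cannot be replaced by a smaller power. For $\fre=[-2,2]$, $a_n=1$ and $b_n=n^{-2}$, we have $\veps_n=O(1/n)$, but the discrete Kneser criterion gives infinitely many eigenvalues.
\end{remarks}

Let $\nu_0:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\nu_0(t+t')\le\nu_0(t)\nu_0(t')$ and $\nu_0(t)^{1/t}\to1$ as $t\to\infty$. Examples are $\nu_0=1$ and $\nu_0(t)=\exp(at^\gamma)$ with $a>0$, $0<\gamma<1$. Let $1\le p\le\infty$ and
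$$
\nu(t)=(1+t)^s\nu_0(t),\qquad \ell^p_\nu=\{x:(\nu(n)x_n)\in\ell^p\}.
$$
When $\nu_0=1$ we write $\ell^p_s$. Thus $(P_{1/2})$ says that $\veps\in\ell^2_{1/2}$.

\begin{theorem}\label{thmBax}
Let $s\ge1/p$ and $s>1-1/p$. The following are equivalent:
\begin{itemize}
\item[$(P_\nu)$] For some $\calJ^\circ\in\calT_\fre$ the series \eqref{tails} converge and $\veps\in\ell^p_\nu$.
\item[$(S_\nu)$] $\mu$ is of the form \eqref{meas}, and $\big(\nu(\frac{l}{2\omega_j})\hat\varphi_j(l)\big)_{l\ge1}\in\ell^p$ for every $j$.
\end{itemize}
Moreover, under the conditions of Theorem~\ref{thmSz}, $\veps\in\ell^1$ if and only if $\hat\varphi_j\in\ell^1$ for every $j$.
\end{theorem}

\begin{remarks}
1. For $g=0$, $p=1$ and $\nu_0=1$ we recover \cite{R2}.

2. Take $p=\infty$. If $\varphi\in C^{k,\alpha}(\fre)$ with $k+\alpha>1$, then $\Delta_n=O(n^{-k-\alpha})$. Also, $\Delta_n$ decays faster than every power, for some $\calJ^\circ$, if and only if $\mu$ is of the form \eqref{meas} with $\varphi\in C^\infty(\fre)$.

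3. The range of $s$ is essentially exact. For $s<1-1/p$ the example above shows that the equivalence fails. For $1-1/p<s<1/p$ it fails for every $\fre$, see Section~\ref{ssSharp}. We do not decide the borderline $s=1-1/p$ when $p\neq2$.
\end{remarks}

\begin{theorem}\label{thmGN}
Let $s>2-1/p$, or let $p=1$ and $s\ge1$. The following are equivalent:
\begin{itemize}
\item[$(P'_\nu)$] The distances \eqref{dn} satisfy $d\in\ell^p_\nu$.
\item[$(S'_\nu)$] $\mu$ is of the form \eqref{meas}, and for every $j$
$$
\Big(\nu\big(\tfrac{l}{2\omega_j}\big)\big(\hat\varphi_j(l)-\hat\varphi_j(l+2)\big)\Big)_{l\ge1}\in\ell^p .
$$
\end{itemize}
\end{theorem}

The case $p=s=1$, $\nu_0=1$ describes the first moment class $\sum nd_n<\infty$.

\section{Hankel matrices over the isospectral torus}\label{sHankel}

For $g=0$, the product $\psi_n\psi_m$ depends only on $n+m$. The following lemma replaces this fact.

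\begin{lemma}\label{lemProd}
For all $n,m,k\in\bbZ$, the product $\psi_n\psi_m$ can be written in each of the following ways, with coefficients bounded by $C$:
\begin{itemize}
\item[(a)] as a combination of $\psi_i\psi_l$ with $i\in\{k,k+1\}$ and $|i+l-n-m|\le L$;
\item[(b)] as a combination of $\psi_i\psi_l$ with $0\le l-i\le g+1$ and $|i+l-n-m|\le L$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $r$ has simple zeros, $1$ is a polynomial combination of $r$ and $r'$. By \eqref{PQ}, both lie in the ideal generated by $P_k$, $P_{k+1}$ and $Q_k=a_k^\circ(\Phi_{k,k+1}+\Phi_{k+1,k})$. Hence there are polynomials $B_{ii'}$, with degrees and coefficients bounded uniformly in $k$, such that $\sum_{i,i'\in\{k,k+1\}}B_{ii'}\Phi_{ii'}=1$. Any function $h$ on $\Gamma$ therefore satisfies
\begin{equation}\label{bezout}
h=\sum_{i\in\{k,k+1\}}\psi_ih_i,\qquad h_i=hP_0\sum_{i'\in\{k,k+1\}}B_{ii'}\psi_{i'}^\sharp .
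\end{equation}
For $h=\psi_n\psi_m$ we get $h_i=\psi_m\sum B_{ii'}\Phi_{ni'}$. So $\|h_i\|\le C$, and
$$
(h_i,\psi_l)=\frac1{2\pi i}\sum_{i'}\oint_\Gamma B_{ii'}\Phi_{ni'}\Phi_{ml}\frac{dz}{\sqrt r}.
$$
The differential has poles only at $\infty_\pm$, where it is $O(z^{L\pm(k+l-n-m)})\,dz$. If $|k+l-n-m|$ is large, it is holomorphic on one of the two sheets, and the integral vanishes. Expanding $h_i$ in the basis $(\psi_l)$ proves (a).

Taking $k=\lfloor(n+m)/2\rfloor$ in (a) reduces (b) to the case $|n-m|\le L$. Let $T$ be the polynomial part of $\sqrt r$ at $\infty_+$, and let $\vartheta=T-\sqrt r$. Then $\vartheta=O(1/z)$ at $\infty_+$ and $\vartheta\sim2z^{g+1}$ at $\infty_-$. The same contour argument gives
\begin{equation}\label{shift}
\vartheta\psi_n=\sum_{i=1}^{g+1}A_{n,i}\psi_{n+i},\qquad |A_{n,i}|\le C,\qquad A_{n,g+1}=2a_n^\circ\cdots a_{n+g}^\circ ,
\end{equation}
with real $A_{n,i}$. For $m>n$, insert \eqref{shift} into $\psi_n(\vartheta\psi_m)=(\vartheta\psi_n)\psi_m$. This expresses $\psi_n\psi_{m+g+1}$ through products whose indices lie in $[n,m+g+1]$ and differ by less than $m+g+1-n$. A bounded number of such steps brings all differences down to $g+1$ or less.
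\end{proof}

We call $F$ a \emph{Hankel matrix} if $F(n,m)=\ell(\psi_n\psi_m)$ for a linear functional $\ell$. Put $f=\nd F$ and $V_n=\sum_{m\ge n}|F(n,m)|^2$. Lemma~\ref{lemProd} gives
\begin{gather}
|F(n,m)|\le C[f]_{\lfloor(n+m)/2\rfloor},\label{H1}\\
V_n\le C(\Lambda f)_{n-L},\qquad (\Lambda f)_{n+L}\le C(V_n+V_{n+1}).\label{H2}
\end{gather}
The first two bounds come from part (b). For the third, apply part (a) with $k=n$ to each entry defining $f_{k'}$, $k'\ge n+L$, then square and sum over $k'$. Since $\sum_n(\Lambda f)_n=\sum_n nf_n^2$, we see that $F_1$ is Hilbert--Schmidt exactly when $f\in\ell^2_{1/2}$.

For a bounded function $S$ on $\Gamma$ define
$$
F_S(n,m)=\int_\Gamma S\psi_n\psi_m\,d\sigma,\qquad
c(S)_n=\sum_{j=1}^{g+1}\ \sum_{n-1<l/(2\omega_j)\le n}|\hat S_j(-l)| .
$$
The matrix $F_S$ has norm at most $\|S\|_\infty$. If $A$ is analytic and zero-free near $\Gamma$, then $c(AS)\approx c(S)$, since $A^{\pm1}$ have exponentially decaying Fourier coefficients.

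\begin{lemma}\label{lemFourier}
$\nd{F_S}\approx c(S)$.
\end{lemma}
\begin{proof}
Let $S'=S\chi^\sharp/\chi$, so that $c(S')\approx c(S)$ and $F_S(n,m)=\int S'(\chi\psi_n)(\chi\psi_m)\,d\theta$. By Lemma~\ref{lemBasis}(b) and a shift of contour, the $l$-th Fourier coefficient of $\chi^2\psi_n\psi_m$ on $\Gamma_j$ is $O(e^{-\eta|l-(n+m)\omega_j|})$. Hence $\nd{F_S}\prec c(S')$.

Conversely, $2\pi\hat S'_j(-l)=\int Sh\,d\sigma$ with $h=e^{il\theta}\chi^{-2}1_{\Gamma_j}$. Apply \eqref{bezout} with $k=\lceil l/(2\omega_j)\rceil$. On $\Gamma_j$,
$$
\chi h_i=e^{il\theta}\frac{P_0}{\chi\chi^\sharp}\sum_{i'}B_{ii'}(\chi\psi_{i'})^\sharp .
$$
So $h_i\in L^2(\sigma)$, and another shift of contour gives
$$
|(h_i,\psi_m)|\le Ce^{-\eta|l-(k+m)\omega_j|}\le Ce^{-\eta\omega_j|m-k|}.
$$
Now $\int Sh\,d\sigma=\sum_i\sum_{m\in\bbZ}(h_i,\psi_m)F_S(i,m)$. We estimate $F_S(i,m)$ by \eqref{H1} when $i+m>2L$ and by $\|S\|_\infty$ otherwise. This gives $c(S')\prec\nd{F_S}$.
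\end{proof}

\section{Jost solutions and the Marchenko equation}\label{sJost}

Put $a_0=a_0^\circ$. Let $p_n$ be the orthonormal polynomials of $\mu$ and $w$ its density. Let $G(n,m)$ denote the entries of $(\calJ-z)^{-1}$.

\begin{definition}
A Jost solution for $(\calJ,\calJ^\circ)$ is a sequence of real functions $u_n\in\calH_n$, $n\ge0$, such that $u_0(\infty)>0$,
$$
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n\qquad(n\ge1),
$$
and
\begin{equation}\label{wr}
a_0P_0(u_0\bar u_1-u_1\bar u_0)=\sqrt r\quad\text{a.e.\ on }\Gamma .
\end{equation}
We write $u_n=\sum_{m\ge n}K(n,m)\psi_m$, $E=K-1$, and $S=-\bar u_0/u_0$.
\end{definition}

The matrix $K$ is real and upper triangular, with $K(n,n)=(u_n/\psi_n)(\infty)>0$. The Wronskian of $u_n$ and $G(1,n)$ is independent of $n$ and is $O(z^{-2n})$ for every $n$, so it vanishes. Hence
\begin{equation}\label{weyl}
G(n,m)=-\frac{p_{n-1}u_m}{a_0u_0}\qquad(1\le n\le m).
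\end{equation}
Given \eqref{weyl}, taking the imaginary part of $G(1,1)$ shows that \eqref{wr} is equivalent to
\begin{equation}\label{dens}
w=\frac{w^\circ}{|u_0|^2}=\frac{|x'(\theta)|}{4\pi^2a_0^2|\chi u_0|^2}.
\end{equation}
Comparing the values at $n=0,1$ of two solutions of the recurrence, we also get
\begin{equation}\label{pn}
\frac{p_{n-1}}{a_0u_0}=\frac{P_0}{\sqrt r}(\bar u_n+Su_n)\quad\text{on }\Gamma .
\end{equation}

If $\calJ-\calJ^\circ$ has finite range, we obtain a Jost solution by setting $u_n=\psi_n$ for large $n$ and running the recurrence backwards. Each $u_n$ is then a finite combination of the $\psi_m$.

\begin{lemma}\label{lemTails}
Let $u$ be a Jost solution with $\nd E_n\to0$. Then the series \eqref{tails} converge, and $\veps_n\le C[\nd E]_n$ for large $n$. Also $\nd E_n\le C[\veps]_n$ whenever $n>L$ and $[\veps]_n\le1$. The constants depend only on $\calJ^\circ$ and a bound on $\|\calJ\|$.
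\end{lemma}
\begin{proof}
Comparing the coefficients of $\psi_{n-1}$ and $\psi_n$ in the recurrence gives
\begin{align*}
a_{n-1}K(n-1,n-1)&=a^\circ_{n-1}K(n,n),\\
(b_n-b_n^\circ)K(n,n)&=a_n^\circ K(n,n+1)-a_{n-1}K(n-1,n).
\end{align*}
So $\Delta_n\le C[\nd E]_n$ for large $n$.

Let $\calL_n$ be the Taylor polynomial of degree $g+1$ in $1/z$ of $\log(u_n/\psi_n)$. We have
$$
\frac{u_n}{\psi_n}-1=\sum_{i=0}^{g+1}E(n,n+i)\frac{\psi_{n+i}}{\psi_n}+O(z^{-g-2}).
$$
Here $\psi_{n+i}/\psi_n=a_n^\circ\cdots a_{n+i-1}^\circ z^{-i}+\cdots$, with Taylor coefficients bounded uniformly in $n$. Therefore $\nd E_n\le C|\calL_n|$ when $|\calL_n|$ is bounded, and $|\calL_n|\le C\nd E_n$ when $\nd E_n$ is small.

Next, $u_{k+1}/u_k=-a_km_k$, where $m_k$ is the $(k+1,k+1)$ entry of the resolvent of $\calJ_{k+1}$. By Cramer's rule, the coefficient of $z^{-j}/j$ in $\log(-zm_k)$ is the sum of those terms $\calJ(i_1,i_2)\calJ(i_2,i_3)\cdots\calJ(i_j,i_1)$ for which $\min i_l=k+1$. The entry $(\calJ^j)_{kk}$ is the sum of those for which $i_1=k$. After summation over $n\le k<n'$, the two expressions differ only in terms located within distance $j$ of $n$ or $n'$. Hence
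\begin{equation}\label{trace}
\calL_{n'}-\calL_n=\sum_{k=n}^{n'-1}\Big(\log\frac{a_k}{a_k^\circ}+\sum_{j=1}^{g+1}\frac{(\calJ^j-(\calJ^\circ)^j)_{kk}}{jz^j}\Big)+O([\Delta]_n+[\Delta]_{n'}).
\end{equation}
Letting $n'\to\infty$ proves all the claims.
\end{proof}

\begin{lemma}\label{lemME}
Let $u$ be a Jost solution. In each of the two cases below there is a real symmetric matrix $F$ such that
\begin{equation}\label{ME}
\big(K(1+F)\big)(n,m)=\delta_{nm}/K(n,n)\qquad(m\ge n\ge N).
\end{equation}
\begin{itemize}
\item[(a)] $\calJ-\calJ^\circ$ has finite range. Then $N=1$, $F$ is a Hankel matrix, and $F_1$ has finitely many nonzero entries.
\item[(b)] $\calJ$ has finitely many eigenvalues off $\fre$, $u_0$ is outer at $\Gamma$, and for $m\ge N$ the poles of $\psi_m/u_0$ in $\Omega$ are simple and lie at eigenvalues. Then $F=F_S+O(e^{-\eta(n+m)})$.
\end{itemize}
\end{lemma}
\begin{proof}
For large $R$ and $m\ge n$, the behavior at infinity gives
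\begin{equation}\label{circle}
\frac1{2\pi i}\oint_{|z|=R}\frac{p_{n-1}\psi_m}{a_0u_0}\,dz=\frac{\delta_{nm}}{K(n,n)} .
\end{equation}
In case (a), \eqref{pn} holds on $\calS$ if we use $u_n^\sharp$ and $S=-u_0^\sharp/u_0$. This gives \eqref{ME} with
$$
F(n,m)=\frac1{2\pi i}\oint_{|z|=R}S\psi_n\psi_m\frac{P_0\,dz}{\sqrt r},
$$
which vanishes when $n+m$ is large.

In case (b), the differential in \eqref{circle} is Smirnov at $\Gamma$, and by \eqref{pn} its boundary values are integrable. So we may shrink the circle to $\Gamma$, which contributes $(K(1+F_S))(n,m)$. For each eigenvalue $\lambda$ put
$$
y_m^\lambda=\frac{1}{a_0\sqrt{\mu(\{\lambda\})}}\res_{z=\lambda}\frac{\psi_m}{u_0}.
$$
By \eqref{PhiBound} on a small circle around $\lambda$, $y_m^\lambda=O(e^{-\eta m})$. Taking the residue of $G(1,n)$ in \eqref{weyl} gives
\begin{equation}\label{eig}
\sqrt{\mu(\{\lambda\})}\,p_{n-1}(\lambda)=\sum_{l\ge n}K(n,l)y_l^\lambda .
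\end{equation}
So $\lambda$ contributes $\sum_lK(n,l)y_l^\lambda y_m^\lambda$, and we take $F(n,m)=F_S(n,m)+\sum_\lambda y_n^\lambda y_m^\lambda$.
\end{proof}

\begin{lemma}\label{lemSolve}
Assume \eqref{ME} with $F_N$ bounded, and let $n\ge N$.
\begin{itemize}
\item[(a)] If $\|E_n\|_2\le\frac1{10}$, then $K_n(1+F_n)K_n^T=1$ and $\|F_n\|_2\le3\|E_n\|_2$.
\item[(b)] If $\|F_n\|\le\frac12$ and $t_n=\max_{0\le i\le g+1}\|F_n\delta_{n+i}\|$, then
\begin{gather*}
\|E(n,\cdot)\|\le Ct_n,\qquad \|F_n\delta_n\|^2\le C(\nd E_n+\nd F_n),\\
\nd E_n\le C(\nd F_n+t_n^2),\qquad \nd F_n\le C(\nd E_n+t_n^2).
\end{gather*}
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{ME}, the symmetric matrix $K_n(1+F_n)K_n^T$ is lower triangular with unit diagonal. So it is the identity, and $F_n=K_n^{-1}(K_n^{-1})^T-1$. This gives (a). For (b), rewrite \eqref{ME} as
\begin{equation}\label{row}
K(n,n)K(n,\cdot)=(1+F_n)^{-1}\delta_n=\delta_n-F_n\delta_n+F_n(1+F_n)^{-1}F_n\delta_n .
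\end{equation}
In particular $\frac23\le K(n,n)^2\le2$. The entries $n,\dots,n+g+1$ of the last term are $O(t_n^2)$, and its $n$-th entry is at least $\frac23\|F_n\delta_n\|^2$. All four bounds follow.
\end{proof}

With $f=\nd F$ in case (a) of Lemma~\ref{lemME}, and $f=\nd{F_S}$ in case (b), \eqref{H1} gives
\begin{equation}\label{tn}
t_n^2\le C(\Lambda f)_{n-L}\quad\text{and}\quad t_n^2\le C(\Lambda f)_{n-L}+Ce^{-\eta n},
\end{equation}
respectively.

\section{The strong Szeg\H{o} theorem}\label{sSz}

We use two classical facts about $H^{1/2}$ on the circle, see \cite[Ch.~7]{Pel} and \cite{BN}. If $\xi\in H^{1/2}$ is real, then $e^{i\xi}\in H^{1/2}$ and $e^{\xi}\in L^q$ for all $q<\infty$. Every unimodular function in $H^{1/2}$ equals $\zeta^ke^{i\xi}$ with $k\in\bbZ$ and real $\xi\in H^{1/2}$. We write $\tilde\xi$ for the conjugate function.

Call a linear space $X\subset\ell^2_{1/2}$ \emph{admissible} if $x\prec y\in X$ implies $x\in X$, and $x\in X$ implies $\Lambda x\in X$.

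\begin{lemma}\label{lemAdm}
The following spaces are admissible: $\ell^2_{1/2}$; the spaces $\ell^p_\nu$ of Theorem~\ref{thmBax}; $\ell^1\cap\ell^2_{1/2}$; and the space $\calM$ of sequences with a nonincreasing summable majorant.
\end{lemma}
\begin{proof}
Every $\ell^p_\nu$ is stable under $\prec$, since $\nu(n)\le C_\eta\nu(k)e^{\eta|n-k|}$ for each $\eta>0$. Let $x\in\ell^p_\nu$ with $s\ge s_0=\max(1/p,1-1/p)$, and let $Y_i$ be the $\ell^p$ norm of $\nu x$ on $[2^i,2^{i+1})$. By H\"older's inequality, the $\ell^p$ norm of $\nu\Lambda x$ on that block is at most
$$
C\sum_{i'\ge i}2^{(i-i')(s+1/p)}\,2^{i'(s_0-s)}\,Y_{i'}^2 .
$$
This is an $\ell^p$ sequence in $i$. H\"older's inequality also gives $\ell^p_\nu\subset\ell^2_{1/2}$ in the stated range. The third space is admissible because $\Lambda$ maps $\ell^2_{1/2}$ to $\ell^1$. Finally, if $M$ is nonincreasing and summable, then $nM_n\to0$ and $\Lambda M\le CM$, and the sequence $\sum_{t\in\bbZ}e^{-\eta|t|}M_{\max(n+t,1)}$ is again nonincreasing and summable.
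\end{proof}

\subsection{The inverse problem}\label{ssInverse}
\begin{proof}[Proof of $(S_{1/2})\Rightarrow(P_{1/2})$]
Take $\calJ^\circ$ and $u_0$ from Lemma~\ref{lemIso}, and set $u_n=-a_0u_0G(1,n)$ for $n\ge1$. These functions solve the recurrence, are Smirnov at $\Gamma$, and have the poles and the order at infinity required in $\calH_n$. Since $|u_0|^2=w^\circ/w$,
$$
\int_\Gamma|u_n|^2d\sigma=C\int_\fre\frac{|G(1,n;x+i0)|^2}{w(x)}\,dx .
$$
We check that this is finite. Write $w=w_0e^\varphi$ as in \eqref{meas}. Up to a bounded function, $G(1,n)$ is the Cauchy transform of $p_{n-1}w1_\fre$. The weight $w_0^{-3/2}$ has exponents $\pm\frac34$, so the Hilbert transform is bounded on $L^3(\fre,w_0^{-3/2}dx)$. The function $w$ lies in this space, because $e^{\pm\varphi}\in L^q(dx)$ for all $q<\infty$. By H\"older's inequality,
$$
\int_\fre\frac{|G|^2}{w}\,dx\le\Big(\int_\fre|G|^3w_0^{-3/2}dx\Big)^{2/3}\Big(\int_\fre e^{-3\varphi}dx\Big)^{1/3}<\infty .
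$$
Thus $u$ is a Jost solution, and Lemma~\ref{lemME}(b) applies to it.

On $\Gamma_j$, the function $|u_0|$ is the product of $e^{-\varphi_j/2}$, integer powers of $|1\pm\zeta|$, and a positive analytic function. Since $u_0$ is outer at $\Gamma$,
\begin{equation}\label{Sv}
S=Av,\qquad v_j=e^{i\tilde\varphi_j},
\end{equation}
where $A$ is analytic and zero-free near $\Gamma$. By Lemma~\ref{lemFourier}, $f=\nd{F_S}\approx c(v)\in\ell^2_{1/2}$. So $\|F_n\|_2\to0$. Lemma~\ref{lemSolve}(b) and \eqref{tn} give $\nd E\prec f+\Lambda f\in\ell^2_{1/2}$. By Lemma~\ref{lemTails}, $\veps\in\ell^2_{1/2}$.
\end{proof}

\subsection{The direct problem}\label{ssDirect}
We begin with an estimate that does not depend on the range of the perturbation.

\begin{lemma}\label{lemApriori}
There is $\kappa_0>0$, depending only on $\calJ^\circ$ and a bound on $\|\calJ\|$, with the following property. If $\calJ-\calJ^\circ$ has finite range, $N>2L$, and
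$$
\kappa:=\sum_{k\ge N-L}k[\veps]_k^2\le\kappa_0,
$$
then $\|E_N\|_2\le\frac1{10}$.
\end{lemma}
\begin{proof}
Let $H_n=\|E_n\|_2^2=\sum_{k\ge n}\|u_k-\psi_k\|^2$. Subtracting the recurrences for $u$ and $\psi$ gives
$$
\|u_{n-1}-\psi_{n-1}\|\le C\big(\|u_n-\psi_n\|+\|u_{n+1}-\psi_{n+1}\|+\Delta_{n-1}+\Delta_n\big).
$$
Hence
\begin{equation}\label{step}
H_{n-1}\le C(H_n+\kappa)\qquad(n>N).
\end{equation}

Suppose $n\ge N$ and $H_n\le\frac1{100}$. Let $f=\nd F$ and $h_n=\sum_{k\ge n}(\Lambda f)_k=\sum_{k\ge n}(k-n+1)f_k^2$. By Lemma~\ref{lemSolve}(a) and \eqref{H2}, we have $\|F_n\|\le\frac12$ and $h_{n+L}\le CH_n$. By Lemma~\ref{lemSolve}(b), \eqref{tn} and Lemma~\ref{lemTails},
$$
f_k\le C\big([\veps]_k+(\Lambda f)_{k-L}\big),\qquad \|u_k-\psi_k\|^2\le C(\Lambda f)_{k-L}\qquad(k\ge n).
$$
Since $\Lambda f$ is nonincreasing, $(k-n-2L+1)(\Lambda f)_{k-L}\le h_{n+L}$ for $k\ge n+2L$. Consequently
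$$
H_{n+3L}\le Ch_{n+2L}\le C(\kappa+h_{n+L}^2)\le C(\kappa+H_n^2).
$$
Applying \eqref{step} $3L$ times, we obtain
\begin{equation}\label{boot}
H_n\le C_1(\kappa+H_n^2)\quad\text{whenever }n\ge N\text{ and }H_n\le\tfrac1{100}.
\end{equation}

We now show by downward induction that $H_n\le2C_1\kappa$ for $n\ge N$. For large $n$ we have $H_n=0$. If the bound holds for some $n>N$ and $\kappa_0$ is small, then \eqref{step} gives $H_{n-1}\le\min(\frac1{100},\frac1{2C_1})$. Then \eqref{boot} gives $H_{n-1}\le2C_1\kappa$.
\end{proof}

\begin{proof}[Proof of $(P_{1/2})\Rightarrow(S_{1/2})$]
\emph{Step 1: the Jost solution.} Let $\calJ^M$ have the parameters of $\calJ$ for $n\le M$ and those of $\calJ^\circ$ for $n>M$. Its sequence \eqref{eps} is at most $C([\veps]_n+[\veps]_M)$, and vanishes for $n>M+L$. So its constant $\kappa$ satisfies
$$
\kappa\le C\sum_{k\ge N-L}k\veps_k^2+CM^2[\veps]_M^2 .
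$$
Since $\sum_M M[\veps]_M^2<\infty$, the last term tends to zero along a subsequence. Thus, for a fixed large $N$, Lemma~\ref{lemApriori} gives $\|E_N^M\|_2\le\frac1{10}$ along this subsequence. Let $E_N$ be a weak limit point.

The functions $u_n=\psi_n+\sum_mE(n,m)\psi_m\in\calH_n$, $n\ge N$, are weak limits of the Jost solutions of $\calJ^M$. So they satisfy the recurrence of $\calJ$ for $n>N$. We extend them to $n\ge0$ by the recurrence. The Wronskian $a_n(u_n\bar u_{n+1}-u_{n+1}\bar u_n)$ does not depend on $n$. It tends to $\sqrt r/P_0$ in $L^1(\sigma)$, because $\|u_n-\psi_n\|\to0$. Hence $u$ is a Jost solution.

\emph{Step 2: the eigenvalues.} Let $\xi$ be a finitely supported real vector with support in $[N+2g+2,\infty)$. Let $h=\sum\xi_nu_n^M$, and let $\ell$ be the functional defining the matrix $F^M$ of Lemma~\ref{lemME}(a). By Lemma~\ref{lemSolve}(a), the $u_n^M$, $n\ge N$, are orthonormal for the form $(h,h')+\ell(hh')$. Since $r=-|\sqrt r|^2$ on $\Gamma$,
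$$
(r(\calJ^M)\xi,\xi)=(rh,h)+\ell(rh^2)=-\|\sqrt r\,h\|^2+\ell\big((\sqrt r\,h)^2\big).
$$
By \eqref{shift}, $\sqrt r\,h$ is a real combination of $\psi_m$ with $m\ge N$. As $\|F_N^M\|\le\frac12$, the right side is nonpositive. Letting $M\to\infty$, we find that $r(\calJ)\le0$ on a subspace of finite codimension. Since $r>0$ on $\bbR\setminus\fre$, the part of $\mu$ off $\fre$ consists of finitely many masses.

\emph{Step 3: absolute continuity.} By \eqref{dens} and $\int w\,dx\le1$, we have $x'/(\chi u_0)\in L^2(d\theta)$. Let $h$ be a finite combination of the $u_n$. By \eqref{weyl}, $h/u_0$ is Smirnov at $\Gamma$, and its poles are simple and lie at eigenvalues. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\|x'h/u_0\|_{L^1(d\theta)}\le C\|h\| .
\end{equation}
So $x'h/u_0$ is in $H^1$ at $\Gamma$. For $h=u_1$, this lets us shrink to $\Gamma$ a contour around $\fre$ in $\oint G(1,1)\,dz$. We obtain $\mu(\fre)=\int w\,dx$, so $\mu$ has no singular part on $\fre$.

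Since $K_N$ is invertible, each $\psi_m$ with $m\ge N$ is a limit of such functions $h$ in $\calH_N$. By Lemma~\ref{lemBasis}(c) and \eqref{L1}, $x'\psi_m/u_0$ is in $H^1$ at $\Gamma$, and its poles are simple and lie at eigenvalues. In particular $u_0$ is outer at $\Gamma$, and Lemma~\ref{lemME}(b) applies. By Lemma~\ref{lemSolve}(a), $F_N$ is Hilbert--Schmidt, and hence so is $(F_S)_N$. By \eqref{H2} and Lemma~\ref{lemFourier}, $c(S)\in\ell^2_{1/2}$.

\emph{Step 4: the density.} On $\Gamma_j$ write $\chi u_0=OA$, with $O\in H^2$ outer in the disk and $A$ analytic and unimodular. Let $v=\bar O/O$. It differs from $S$ by an analytic zero-free factor, so $\sum_{l\ge1}l|\hat v(-l)|^2<\infty$. In terms of the Toeplitz operator $T_v$ on $H^2$, this says that $1-T_v^*T_v$ is trace class.

The operator $T_v^*=T_{\bar v}$ is injective. Indeed, $T_{\bar v}h=0$ implies that $Oh$ lies in both $H^1$ and $\overline{\zeta H^1}$, so $h=0$. Therefore $T_v=U|T_v|$ with $UU^*=1$, and $1-T_vT_v^*=U(1-T_v^*T_v)U^*$ is trace class too. This says that $\sum_{l\ge1}l|\hat v(l)|^2<\infty$. So $v\in H^{1/2}$, and $v=\zeta^ke^{i\xi}$ with real $\xi\in H^{1/2}$.

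Let $D=\exp((i\xi-\tilde\xi)/2)\in H^2$. Then $q=OD\in H^1$ satisfies $\bar q=\zeta^kq$, so $q$ is a polynomial in $\zeta$. By \eqref{dens},
$$
w=C\,|x'(\theta)|\,|q|^{-2}e^{-\tilde\xi}.
$$
Since $w|x'|$ and $e^{\tilde\xi}$ are integrable in $\theta$, so is $x'/q$. Hence $q$ can vanish on the circle only at $\zeta=\pm1$, and only to first order. This is \eqref{meas}, with $\varphi_j$ equal to $-\tilde\xi$ plus an analytic function.
\end{proof}

\section{Baxter theorems}\label{sBax}

\subsection{Comparison of Jacobi and Fourier coefficients}
Assume the conditions of Theorem~\ref{thmSz}. We use the Jost solution of Section~\ref{ssInverse} and the function $v$ of \eqref{Sv}.

\begin{proposition}\label{propComp}
With $c=c(v)$,
$$
\veps\prec c+\Lambda c,\qquad c\prec\veps+\Lambda\veps,\qquad \Lambda c\prec\veps+c .
$$
In particular, if $X$ is admissible, then $\veps\in X$ if and only if $c\in X$.
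\end{proposition}
\begin{proof}
We have $f=\nd{F_S}\approx c$ and $\nd E\approx\veps$. The first and third relations follow from Lemma~\ref{lemSolve}(b), \eqref{tn} and \eqref{H2}. The same bounds give
$$
f_n\le C\big([\veps]_n+(\Lambda f)_{n-L}+e^{-\eta n}\big)
$$
for large $n$. Squaring and summing,
$$
(\Lambda f)_n\le C(\Lambda\veps)_{n-L}+Ce^{-\eta n}+C(\Lambda f)_{n-L}\sum_{k\ge n-L}(\Lambda f)_k .
$$
The last sum tends to zero, so the last term is at most $\frac12(\Lambda f)_{n-L}$ for large $n$. Iteration gives $\Lambda f\prec\Lambda\veps$, and the second relation follows.
\end{proof}

It remains to pass between $v$ and $\varphi$. Fix $\omega=\omega_j$ and $p$. Let $\calX_s$ be the space of functions on the circle with $(\nu(|l|/2\omega)\hat h(l))_{l\in\bbZ}\in\ell^p$, and let
$$
\calY_s=\{h\in L^1:\ h\sin\theta\in\calX_s\}.
$$
Let $\Pi_-$ be the projection onto negative frequencies.

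\begin{lemma}\label{lemAlg}
Let $\calA=\calX_s$, where $s>1-1/p$, or $p=1$ and $s\ge0$. Alternatively, let $\calA=\calY_s$ with $s$ as in Theorem~\ref{thmGN}. If $\varphi\in H^{1/2}$ is real and $v=e^{i\tilde\varphi}$, then $\varphi\in\calA$ if and only if $\Pi_-v\in\calA$.
\end{lemma}
\begin{proof}
Let $W_0$ be the Beurling algebra with norm $\sum\nu_0(|l|/2\omega)|\hat h(l)|$. By H\"older's inequality, $\calX_s\subset W_0$. By Young's inequality, $\calX_s$ is an algebra and
\begin{equation}\label{tame}
\|h^n\|_{\calX_s}\le n^{s+1}\|h\|_{\calX_s}\|h\|_{W_0}^{n-1}.
\end{equation}
So $\calX_s$ is closed under exponentiation. If $h\in\calX_s$ has a continuous logarithm, then $\log h\in W_0$ by the Wiener--L\'evy theorem. Choose a trigonometric polynomial $q$ close to $\log h$ in $W_0$, and apply \eqref{tame} to the series for $\log(1+(he^{-q}-1))$. This shows that $\log h\in\calX_s$.

By Hardy's inequality, $\calY_s=\{h\in\calX_{s-1}:h'\sin\theta\in\calX_{s-1}\}$. The chain rule therefore gives the same two closure properties for $\calY_s$. In both cases $\calA$ is preserved by complex conjugation and by $\Pi_-$. This proves the ``only if'' part.

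Conversely, let $\Pi_-v\in\calA$ and put $v_l=\hat v(-l)$, so that $(v_l)_{l\ge1}\in\ell^1$. We first note that a bounded sequence $x$ satisfying
\begin{equation}\label{reg}
|x_n|\le\sum_{k\ge0}|v_{n+k+i}|\,|x_k|\quad(n\ge1),\qquad i=0\text{ or }1,
\end{equation}
is summable. Indeed, for large $N$ the part $n,k\ge N$ of the kernel is a strict contraction on both $\ell^1$ and $\ell^\infty$. The terms with $k<N$ form an $\ell^1$ sequence, and we can iterate.

Let $h=\exp(-(\varphi+i\tilde\varphi)/2)=\sum_{k\ge0}h_k\zeta^k$. Then $h^{\pm1}\in H^2$ and $vh=\bar h$, so
\begin{equation}\label{hank}
\bar h_n=\sum_{k\ge0}v_{n+k}h_k\qquad(n\ge1).
\end{equation}
By \eqref{reg}, $(h_k)\in\ell^1$. Now \eqref{hank} reads $\Pi_-\bar h=\sum_kh_k\Pi_-(\zeta^k\Pi_-v)$. Since $\nu$ is nondecreasing, the functions $\Pi_-(\zeta^k\Pi_-v)$ are bounded in $\calA$. Hence $h\in\calA$.

Suppose $h$ vanishes at a point of the circle. After a rotation, we may assume $h(1)=0$. Let $x_n=\sum_{k\le n}h_k=-\sum_{k>n}h_k$. Summing \eqref{hank} over the indices greater than $n$ gives $-\bar x_n=\sum_kv_{n+k+1}x_k$. By \eqref{reg}, $x\in\ell^1$, so $h/(1-\zeta)$ is bounded. This contradicts $1/h\in L^2$. Thus $h$ has no zeros in the closed disk. It follows that $\log h\in\calA$, and so $\varphi\in\calA$.
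\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBax}]
Each of $(P_\nu)$ and $(S_\nu)$ implies the conditions of Theorem~\ref{thmSz}. By Lemma~\ref{lemAdm} and Proposition~\ref{propComp}, $\veps\in\ell^p_\nu$ if and only if $c(v)\in\ell^p_\nu$. This means that $\Pi_-v_j\in\calX_s$ for each $j$, which by Lemma~\ref{lemAlg} is equivalent to $\varphi_j\in\calX_s$ for each $j$. For the last statement, use the admissible space $\ell^1\cap\ell^2_{1/2}$ and Lemma~\ref{lemAlg} with $p=1$, $s=0$, $\nu_0=1$.
\end{proof}

\subsection{Sharpness}\label{ssSharp}
Let $\nu_0=1$ and $1-1/p<s<1/p$. Choose $s'$ with $\max(s,\frac12)<s'<\frac12(s+1/p)$. In \eqref{meas} take
$$
\varphi_1=t\sum_{i\ge1}2^{-is'}\cos(2^i\theta),\qquad \varphi_j=0\quad(j>1),
$$
with small $t>0$, and normalize $\mu$. Then $(S_{1/2})$ and $(S_\nu)$ hold, and $c\in\ell^p_s$ by Lemma~\ref{lemAlg}.

The estimate \eqref{tame} is also valid with $p=\infty$ and exponent $s'$. It gives $\hat v_1(-2^i)=-\frac t2\,2^{-is'}(1+O(t))$, uniformly in $i$. So $(\Lambda c)_n\ge\eta n^{-2s'}$, and $\Lambda c\notin\ell^p_s$. The third relation in Proposition~\ref{propComp} now shows that $(P_\nu)$ fails.

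\section{The distance to the isospectral torus}\label{sGN}

We prove Theorem~\ref{thmGN} after three lemmas. The first says that two elements of the torus which are close on one window are close everywhere.

\begin{lemma}\label{lemTorus}
There is $L_0$ with the following property. If $\calJ',\calJ''\in\calT_\fre$ and $\Delta_k(\calJ',\calJ'')\le t$ at $L_0$ consecutive sites, then $\Delta_k(\calJ',\calJ'')\le Ct$ for all $k$. Moreover, the sums of $\log(a_k'/a_k'')$ and of $((\calJ')^j-(\calJ'')^j)_{kk}$, $j\le g+1$, over any finite interval of integers are $O(t)$, uniformly in the interval.
\end{lemma}
\begin{proof}
We may center the window at $0$. The coefficients of $P_0$ and $Q_0$ are polynomials in the Jacobi parameters near $0$. The zeros of $P_0$ lie in disjoint closed gaps. So the Dirichlet divisors of $\calJ'$ and $\calJ''$, and their images $\mathfrak a',\mathfrak a''\in\bbR^g/\bbZ^g$ under the Abel map, are $O(t)$ apart.

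The theta function formula for the Weyl solution (\cite[Ch.~9]{Tes}, \cite{CSZ1}) has the form
$$
\psi_n(z)=B(z)^n\,\frac{\Theta(z;\mathfrak a+n\boldsymbol\omega)}{\Theta(z;\mathfrak a)} .
$$
Here $B$ and $\boldsymbol\omega$ depend only on $\fre$. The function $\Theta$ is smooth in $\mathfrak a$, and is analytic and zero-free for $z$ in a fixed neighborhood of $\infty_+$. Hence $\log(\psi_n'/\psi_n'')=O(t)$ there, uniformly in $n$. The first two Taylor coefficients of $\psi_{n+1}/\psi_n$ give the bound on $\Delta_k$. Then the identity \eqref{trace}, applied to $\psi'$ and $\psi''$, gives the bound on the sums.
\end{proof}

Next we measure locally how far $\calJ$ is from being reflectionless. Put
$$
\calG(k,k)=G(k,k),\qquad \calG(k,k+1)=\calG(k+1,k)=G(k,k+1)-\frac1{2a_k}.
$$
By \eqref{weyl}, in both cases
\begin{equation}\label{calG}
\calG(k,k')=-\frac{p_{k-1}u_{k'}+p_{k'-1}u_k}{2a_0u_0}.
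\end{equation}
Fix an integer $I$ that is large compared with $L_0$ and $g$. For large $R$ define
$$
q_n=\max_{0\le i\le I}\ \max_{k,k'\in\{n,n+1\}}\Big|\frac1{2\pi i}\oint_{|z|=R}z^i\sqrt r\,\calG(k,k')\,dz\Big| .
$$

\begin{lemma}\label{lemLoc}
Under the conditions of Theorem~\ref{thmSz}, $q\approx d$.
\end{lemma}
\begin{proof}
For $n>L$, each integral is a fixed polynomial in $1/a_n$ and the Jacobi parameters within distance $L$ of $n$. For an element of $\calT_\fre$, the two-sided versions of $-\sqrt r\,\calG$ are the polynomials $P_n$, $Q_n/(2a_n)$ and $P_{n+1}$, so the integrals vanish. Hence $q_n\le Cd_{n-L}$ for large $n$.

Conversely, let $P$, $Q$, $P^+$ be the polynomial parts at infinity of
$$
-\sqrt r\,\calG(n,n),\qquad -2a_n\sqrt r\,\calG(n,n+1),\qquad -\sqrt r\,\calG(n+1,n+1).
$$
They are monic of degrees $g$, $g+1$ and $g$. The first $I+1$ Laurent coefficients of the three remainders are $O(q_n)$. By \eqref{calG} and the constancy of the Wronskian,
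$$
4a_n^2\big(\calG(n,n+1)^2-\calG(n,n)\calG(n+1,n+1)\big)=1 .
$$
Therefore, coefficientwise,
$$
\Psi(P,Q,P^+,a_n):=Q^2-4a_n^2PP^+=r+O(q_n).
$$

The map $\Psi$ takes $3g+2$ real parameters to monic polynomials of degree $2g+2$. Let $\mathcal K\subset\Psi^{-1}(r)$ be the compact set of all quadruples $(P_0,Q_0,P_1,a_0)$ coming from $\calT_\fre$. At a point of $\mathcal K$ the differential
$$
2Q\dot Q-4a^2P^+\dot P-4P\,(a^2P^+)^{\textstyle\cdot}
$$
is onto. To see this, note that $Q$ and $P^+$ do not both vanish at a zero of $P$, since $r$ has simple zeros. So $\dot Q$ and $\dot P$ can be chosen to match the coefficient of $z^{2g+1}$ in a given polynomial, and its values at the $g$ distinct zeros of $P$. What remains is $P$ times a polynomial of degree at most $g$, and is matched by the last term.

Thus $\Psi^{-1}(r)$ is a $g$-dimensional manifold near $\mathcal K$. The set $\mathcal K$ is a continuous injective image of the torus, so it is open in $\Psi^{-1}(r)$ by invariance of domain. Since $\Delta_n\to0$, our quadruple approaches $\mathcal K$ as $n\to\infty$. By the implicit function theorem it lies within $O(q_n)$ of $\mathcal K$.

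So there is $\calJ^{[n]}\in\calT_\fre$ for which $a_n$ and the first $I$ Laurent coefficients of $G(n,n)$ and $G(n,n+1)$ agree with those of $\calJ$ up to $O(q_n)$. The function $m_n=-G(n,n+1)/(a_nG(n,n))$ has a continued fraction formed from the parameters at the sites $>n$. By the choice of $I$, it follows that
$$
\Delta_k(\calJ,\calJ^{[n]})\le Cq_n\qquad(n<k\le n+L_0+1).
$$
Applying Lemma~\ref{lemTorus} to consecutive operators $\calJ^{[n]}$ gives $\Delta_{n+k}(\calJ,\calJ^{[n]})\le C\sum_{i=0}^kq_{n+i}$ for all $k\ge1$. Hence $d\prec q$.
\end{proof}

\begin{lemma}\label{lemQY}
Assume the conditions of Theorem~\ref{thmSz} and $c(v)\in\calM$. Then $q\in\ell^p_\nu$ if and only if $c(v\sin\theta)\in\ell^p_\nu$.
\end{lemma}
\begin{proof}
Let $y=\nd{F_{\sqrt rS}}$. By Lemma~\ref{lemFourier} and \eqref{Sv}, $y\approx c(v\sin\theta)$.

By \eqref{H1}, there is a nonincreasing summable sequence $M$ such that $|F(k,m)|\le M_{\max(k,m)}$ for $k,m\ge N$. Since $nM_n\to0$, the norm of $F_n$ on $\ell^1$ tends to zero. So \eqref{row} and \eqref{ME} give, for large $n$,
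\begin{equation}\label{Kbound}
\|K(n,\cdot)\|_{\ell^1}\le C,\qquad |E(n,m)|\le CM_m\quad(m\ge n).
\end{equation}

In the definition of $q_n$, shrink the circle to $\Gamma$. By \eqref{eig}, the eigenvalues contribute $O(e^{-\eta n})$. By \eqref{calG} and \eqref{pn}, the integral over $\Gamma$ is
$$
-\int_\Gamma x^i\sqrt r\,\Big(\tfrac12(\bar u_ku_{k'}+u_k\bar u_{k'})+Su_ku_{k'}\Big)\,d\sigma .
$$
The first term integrates to zero, because it is odd under $\sharp$. The second equals $-(KF^{(i)}K^T)(k,k')$, where $F^{(i)}=F_{x^i\sqrt rS}$. By \eqref{H1},
$$
|F^{(i)}(l,l')|\le C[y]_{\lfloor(l+l')/2\rfloor}.
$$
Also, $y_n$ is at most $C$ times the maximum of $|F^{(i)}(k,k')|$ over $i\le I$ and $k,k'\in\{n,n+1\}$. This is because $\psi_{n+i}$ is a polynomial combination of $\psi_n$ and $\psi_{n+1}$ of degree less than $i$.

To compare $KF^{(i)}K^T$ with $F^{(i)}$, group the terms $(l,l')$ according to $t=\lfloor(l+l')/2\rfloor$. One of $l,l'$ is at least $t$. So by \eqref{Kbound}, the coefficients $K(k,l)K(k',l')-\delta_{kl}\delta_{k'l'}$ in one group have total absolute value at most $CM_{t-1}$. We obtain, for large $n$,
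\begin{equation}\label{qy}
q_n\le C\big([y]_n+(Ay)_n+e^{-\eta n}\big),\qquad y_n\le C\big(q_n+(Ay)_n+e^{-\eta n}\big),
\end{equation}
where $(Ay)_n=\sum_{t\ge n-L}M_{t-L}\,y_t$.

Restricted to $n,t\ge N'$, the operator $A$ has norm at most $C\sup_{t\ge N'}tM_{t-L}$ on $\ell^1$, and at most $\sum_{t\ge N'}M_{t-L}$ on $\ell^\infty$. Both bounds tend to zero as $N'\to\infty$. Since $\nu(n)\le C\nu(t)$ for $t\ge n-L$, its norm on $\ell^p_\nu$ tends to zero as well. So the first inequality in \eqref{qy} shows that $y\in\ell^p_\nu$ implies $q\in\ell^p_\nu$. Since $y$ is bounded, iterating the second gives the converse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGN}]
We first show that each of the two conditions implies the hypotheses of Lemma~\ref{lemQY}. Note that $\ell^p_\nu\subset\ell^1_1$, so the tail sums of a sequence in $\ell^p_\nu$ lie in $\calM$.

Assume $(S_\nu')$, that is, $\varphi_j\in\calY_s$ for every $j$. Then $(\hat\varphi_j(l))_{l\ge1}\in\calM$, and $(S_{1/2})$ holds. By Lemma~\ref{lemAlg}, $\Pi_-v_j\in\calY_s$, and so $c(v)\in\calM$.

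Assume $(P_\nu')$, and let $\calJ^{[n]}$ attain the minimum in \eqref{dn}. Lemma~\ref{lemTorus} applies to $\calJ^{[n]}$ and $\calJ^{[n+1]}$ with $t=C(d_n+d_{n+1})$. Hence $\calJ^{[n]}$ converges in norm to some $\calJ^\circ\in\calT_\fre$, and $\Delta_n\le C\sum_{k\ge n}d_k$. For $j\le g+1$ we have
$$
(\calJ^j)_{kk}=\big((\calJ^{[k-L]})^j\big)_{kk}+O(d_{k-L}).
$$
Moreover, by telescoping,
$$
\sum_{k=n}^{n'}\big((\calJ^{[k-L]})^j-(\calJ^\circ)^j\big)_{kk}
=\sum_{i\ge n-L}\ \sum_{k=n}^{\min(n',\,i+L)}\big((\calJ^{[i]})^j-(\calJ^{[i+1]})^j\big)_{kk}.
$$
By Lemma~\ref{lemTorus}, each inner sum is $O(d_i+d_{i+1})$. The same argument applies to $\log a_k$. So the series \eqref{tails} converge, and $\veps_n\le C\sum_{k\ge n-L}d_k$. Thus $\veps\in\calM$. In particular $(P_{1/2})$ holds, and $c(v)\in\calM$ by Proposition~\ref{propComp}.

In either case, Lemmas~\ref{lemLoc} and~\ref{lemQY} show that $d\in\ell^p_\nu$ if and only if $c(v\sin\theta)\in\ell^p_\nu$. The latter means that $\Pi_-v_j\in\calY_s$ for every $j$. By Lemma~\ref{lemAlg}, this is equivalent to $\varphi_j\in\calY_s$ for every $j$, which is $(S_\nu')$.
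\end{proof}

\end{document}
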